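\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\title[Third grade fluids in the energy space]{Uniqueness of finite energy solutions and ergodicity for the $2D$ stochastic third grade fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the full third grade fluid equations ($\alpha_1>0$) on the two-dimensional torus, with a spatially regular force and additive noise. First, we prove that every finite energy weak solution satisfies $\|\nabla y(t)\|_{BMO}\le Ct^{-1/2}$, although the equations are not parabolic. Combining this bound with a commutator estimate in Lagrangian variables, we show that weak solutions are unique. Hence the equations are globally well-posed in the energy space $H^1$ and generate a Feller semigroup there, with no smallness of the data and no relation between the material moduli. Finally, if $\alpha_1^2<8\nu\beta$ and a sufficiently large finite number of modes is forced, we prove that there is exactly one invariant measure, and that it describes the time averages of every finite energy solution.
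\end{abstract}

\maketitle
\noindent\textbf{MSC:} 35Q35, 35A02, 37L40, 60H15, 76A05.

\section{Introduction}

This work deals with the well-posedness and the long time statistics of incompressible fluids of grade three whose initial velocity has only finite energy. The two questions are linked: invariant measures refer to a Markov semigroup, and defining this semigroup on the energy space requires the uniqueness of weak solutions.

Let $y$ be the velocity, and let $A=A_1=\nabla y+\nabla y^T$ and $A_2$ be the first two Rivlin--Ericksen tensors. According to Fosdick and Rajagopal \cite{FR}, a thermodynamically compatible fluid of grade three has the stress
$$-pI+\nu A_1+\alpha_1A_2+\alpha_2A_1^2+\beta|A_1|^2A_1,\qquad \nu,\alpha_1,\beta\ge0,\quad|\alpha_1+\alpha_2|\le\sqrt{24\nu\beta}.$$
With $v(y)=y-\alpha_1\Delta y$, the balance of momentum reads
\begin{equation}\label{TG}
\partial_tv(y)-\nu\Delta y+(y\cdot\nabla)v(y)+\sum_jv(y)^j\nabla y^j-(\alpha_1+\alpha_2)\dv A^2-\beta\dv(|A|^2A)=U-\nabla\mathbf P .
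\end{equation}
For $\alpha_1,\beta>0$, the energy balance controls $y$ in $L^\infty_tH^1_x\cap L^4_tW^{1,4}_x$. We call this the finite energy class.

Local solutions in $H^3$ were constructed by Amrouche and Cioranescu \cite{AC}. Busuioc and Iftimie \cite{BI1,BI2} obtained global solutions for $H^2$ data, which are unique in 2D. Stochastic versions are due to Cipriano, Didier and Guerra \cite{CDG} and, on the torus in $H^3$, to Kinra and Cipriano \cite{KC2}. For $H^1$ data, Paicu \cite{Pa} proved the existence of weak solutions under a restriction on the moduli, together with the energy equality and weak--strong uniqueness in 2D. Nouira, Cipriano and Tahraoui \cite{NCT} constructed $H^1$ martingale solutions in bounded domains when
\begin{equation}\label{NCTcond}
3\alpha_1^2+4(\alpha_1+\alpha_2)^2\le24\nu\beta,
\end{equation}
and remarked that they did not expect uniqueness at this regularity. To our knowledge, the uniqueness of finite energy solutions has remained open, even in 2D and without forcing. The obstacle is the term $\int(y'-y)\cdot\nabla A(y):A(y'-y)$ in the equation for the difference of two solutions. It contains a derivative of $A(y)$, which the energy does not control and the evolution does not create.

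As for invariant measures, Tahraoui and Cipriano \cite{TC} treated the case $\alpha_1=0$, in which this term is absent and the equation is parabolic and locally monotone; see \cite{HP} for the deterministic theory and \cite{KC1,Ki} for later developments. They proposed the same questions for the full system \eqref{TG} as a further goal. Second grade fluids ($\beta=0$) are considered in \cite{WZZ}. We know of no ergodic theory for \eqref{TG} with $\alpha_1,\beta>0$ and large forcing.

We answer both questions on the two-dimensional torus. Finite energy solutions exist, are unique and depend continuously on the data for all $\nu\ge0$, $\alpha_1,\beta>0$ (Theorem \ref{thm-wp}). Under a condition on the moduli that is implied by the strict form of \eqref{NCTcond}, the resulting semigroup is uniquely ergodic (Theorem \ref{thm-erg}).

Uniqueness rests on two estimates. The first one is a regularizing effect (Theorem \ref{thm-bmo}). Along trajectories the strain obeys a nonlocal version of the equation $b'=-|b|^2b$, whose solutions are bounded by $t^{-1/2}$ whatever their initial value. We show that this bound survives in $BMO$. The proof combines a doubling of variables, as in \cite{BJ}, with a form of Widman's hole filling \cite{Wi} and with envelopes in the sense of \cite{Tao}. Related results are the planar Campanato estimates for steady generalized Stokes systems \cite{DKS} and the smoothing effect for scalar $p$-Laplace evolutions of order zero \cite{BS}.

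The second estimate compares two solutions along their own flows, which removes the term above. Lagrangian arguments of this type are known for Lipschitz velocities \cite{Sh,Co}. Here the velocities are not Lipschitz, and truncating their gradients at height $\lambda$ leads to a growth rate $\lambda^{3/2}$, which is too large for Yudovich's argument \cite{Yu}. A commutator identity of Coifman--Rochberg--Weiss type \cite{CRW} lowers the rate to exactly $\lambda$. Unique ergodicity is then obtained by asymptotic coupling, as in \cite{GMR}.

Section \ref{S2} sets up the problem and Section \ref{S3} states the results. Section \ref{S4} is devoted to the regularizing effect and to well-posedness, and Section \ref{S5} to invariant measures.

\section{Content of the study}\label{S2}

On $\TT=\mathbb R^2/2\pi\mathbb Z^2$ we consider
\begin{equation}\label{I}
\begin{cases}
dv(y)=\big(F-\nabla\mathbf P+\nu\Delta y-(y\cdot\nabla)v(y)-\sum_jv(y)^j\nabla y^j\\
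\qquad\qquad\qquad+(\alpha_1+\alpha_2)\dv A^2+\beta\dv(|A|^2A)\big)dt+d\mathcal W,\\
\dv y=0,\qquad y(0)=y_0 .
\end{cases}
\end{equation}

\subsection{Notations and the functional setting}
Functions on $\TT$ are viewed as periodic functions on $\mathbb R^2=\mathbb C$, and vector fields as complex functions. We write $(g,h)=\re\int_{\TT}g\bar h$, and $\|\cdot\|_p$ for the $L^p$ norm. The energy space is
$$V=\Big\{u\in H^1:\ \dv u=0,\ \textstyle\int u=0\Big\},\qquad(u,\phi)_V=(u,\phi)+\alpha_1(\nabla u,\nabla\phi).$$
We set $J=(1-\alpha_1\Delta)^{-1}$ and denote by $\pi_N$ the projection onto the Fourier modes $|k|\le N$. For a ball $B_r$ whose centre is clear from the context, $g_r$ is the mean of $g$ on $B_r$, and
$$\|g\|_{p,r}=\Big(|B_r|^{-1}\int_{B_r}|g|^p\Big)^{1/p},\qquad[g]_{p,r}=\|g-g_r\|_{p,r}.$$
With balls centred at $x$, we put $\mathcal M_pg(x)=\sup_r\|g\|_{p,r}$ and $g^\#(x)=\sup_r[g]_{1,r}$, so that $\|g\|_{BMO}=\|g^\#\|_\infty$.

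A \emph{singular integral} is an operator $\mathcal Tg=\mathcal T_1g+\mathcal T_2\bar g$, where $\mathcal T_1,\mathcal T_2$ are Fourier multipliers that are smooth and homogeneous of degree $0$ away from the origin. It is bounded on $L^p$, $1<p<\infty$, and on $BMO$. Splitting $g-g_r$ into its parts inside and outside $B_{2r}$ gives
\begin{equation}\label{CZ}
[\mathcal Tg]_{p,r}\le C_p\sum_{k\ge0}2^{-k}[g]_{p,2^kr}.
\end{equation}
For $g$ of mean zero we use the inequalities of John--Nirenberg and Fefferman--Stein \cite{St},
$$\int_{\TT}\exp\big(c|g|/\|g\|_{BMO}\big)\le C,\qquad[g]_{p,r}\le C_p\|g\|_{BMO},\qquad\|g\|_2\le C\|g^\#\|_2 .$$

\subsection{The stochastic setting and assumptions}
Throughout the paper
$$\nu\ge0,\qquad\alpha_1>0,\qquad\beta>0,\qquad\alpha_2\in\mathbb R;\qquad\quad\kappa:=\nu/\alpha_1,\qquad\gamma:=8\beta/\alpha_1 .$$
Let $(\mathbf e_k)_{k\in\mathbb Z^2\setminus0}$ be the usual real trigonometric basis of divergence free fields, orthonormal in $L^2$. Let $(W_k)$ be independent Brownian motions on $(\Omega,\mathcal F,\PP)$, and $\mathcal W=\sum_k\sigma_k\mathbf e_kW_k$. We assume
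\begin{itemize}
\item[$\mathcal H$:] $F\in V\cap H^4$ and $\|F\|_{H^4}^2+\sum_k\sigma_k^2\|\mathbf e_k\|_{H^4}^2\le\mathbf L<\infty$.
\end{itemize}
The forcing enters only through $z(t)=J(tF+\mathcal W(t))$, which belongs almost surely to
$$\mathcal Z_T=\{z\in C([0,T];V\cap H^6):\ z(0)=0\}\subset C([0,T];C^4).$$

\subsection{The equations in complex form}
Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. For a divergence free field $y$ with vorticity $\omega$,
$$\partial y=\tfrac i2\omega,\qquad a:=\db y=\tfrac12(A_{11}+iA_{12}),\qquad|A|^2=8|a|^2,\qquad A^2=4|a|^2I .$$
A traceless symmetric tensor $Y$ satisfies $\dv Y=2\partial(Y_{11}+iY_{12})$. Writing $y\cdot\nabla=y\partial+\bar y\db$ and using $\Delta y=4\partial a=2i\db\omega$, one finds
\begin{gather}
y\cdot\nabla\Delta y+\sum_j\Delta y^j\nabla y^j=4\partial(y\cdot\nabla a-i\omega a)-2\nabla|a|^2,\notag\\
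\db(y\cdot\nabla y)=y\cdot\nabla a,\qquad\re\partial(y\cdot\nabla y)=q:=|a|^2-\tfrac14\omega^2.\label{alg}
\end{gather}
Up to a gradient, the drift terms of \eqref{TG} are therefore $y\cdot\nabla y-4\alpha_1\partial(y\cdot\nabla a+f)$, where
$$f:=\kappa a+\gamma|a|^2a-i\omega a .$$
Tested against a divergence free field $\phi$, they give
$$\N(y,\phi)=(y\cdot\nabla y,\phi)+4\alpha_1(f,\db\phi)-4\alpha_1(a,y\cdot\nabla\db\phi).$$
Let $\B=\partial\db^{-1}$ be the Beurling transform, with $\B1=0$. It is unitary on functions of mean zero, and $\B^*g=\overline{\B\bar g}$. Since $\B a=\frac i2\omega$, the full gradient $\nabla y$ is a singular integral of $a$. The operator $\Pi g=\B^*(i\operatorname{Im}\B g)$ is the orthogonal projection of $L^2$ onto $\db V$, and $\db$ intertwines the Leray projection with $\Pi$.

\section{Main results}\label{S3}

We solve \eqref{I} path by path. For use in Section \ref{S5} we allow an additional damping, with coefficient $K\ge0$, of the modes $|k|\le N$.

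\begin{defi}\label{def}
Let $y_0\in V$ and $z\in\mathcal Z_T$. A \emph{weak solution} is a function $y\in L^\infty(0,T;V)\cap L^4(0,T;W^{1,4})$ such that, for all $t\in[0,T]$ and all smooth $\phi\in V$,
\begin{equation}\label{weak}
(y(t)-y_0-z(t),\phi)_V+\int_0^t\big(\N(y,\phi)+K(\pi_Ny,\phi)_V\big)ds=0 .
\end{equation}
A solution of \eqref{I} is a process whose paths are almost surely weak solutions with $K=0$ and $z=J(tF+\mathcal W)$.
\end{defi}

The deterministic equation \eqref{TG} with $U\in L^1(0,T;V\cap H^4)$ is the case $K=0$, $z=J\int_0^tU$.

\begin{theorem}\label{thm-bmo}
Every weak solution satisfies
$$\|\nabla y(t)\|_{BMO}\le Ct^{-1/2},\qquad0<t\le T .$$
The constant depends only on $\nu,\alpha_1,\beta,K,N,T$ and on bounds for $\|z\|_{\mathcal Z_T}$ and $\|\nabla y\|_{L^4((0,T)\times\TT)}$.
\end{theorem}

\begin{theorem}\label{thm-wp}
For all $y_0\in V$ and $z\in\mathcal Z_T$ there is exactly one weak solution. It belongs to $C([0,T];V)$, and in this space it depends continuously on $y_0\in V$ and measurably on $z$. Consequently, under $\mathcal H$, system \eqref{I} has a pathwise unique adapted solution $y(t;y_0)$, and
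$$(P_t\varphi)(y_0)=\E\,\varphi(y(t;y_0))$$
is a Feller Markov semigroup on $V$.
\end{theorem}

\begin{theorem}\label{thm-erg}
Assume $\mathcal H$ and $\alpha_1^2<8\nu\beta$.
\begin{enumerate}
\item The semigroup $(P_t)$ has an ergodic invariant measure $\mu$, and $\int\|u\|_{H^{2+s}}^2\,\mu(du)<\infty$ for some $s>0$.
\item There is $N=N(\nu,\alpha_1,\beta,\mathbf L)$ such that, if $\sigma_k\ne0$ for $|k|\le N$, then $\mu$ is the only invariant probability measure on $V$. Moreover, for every $y_0\in V$, almost surely,
\begin{equation}\label{LLN}
\lim_{T\to\infty}\frac1T\int_0^T\varphi(y(t;y_0))\,dt=\int_V\varphi\,d\mu\qquad\text{for all }\varphi\in C_b(V).
\end{equation}
\end{enumerate}
\end{theorem}

Theorems \ref{thm-bmo} and \ref{thm-wp} are proved in Subsections \ref{ss-bmo} and \ref{ss-wp}. Theorem \ref{thm-erg} follows from Propositions \ref{prop-inv} and \ref{prop-uni}.

\begin{remark}
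The size $\mathbf L$ of the forcing is arbitrary. We do not treat dimension three, physical boundaries or multiplicative noise, and we claim no rate in \eqref{LLN}.
\end{remark}

\section{Weak solutions and their uniqueness}\label{S4}

Given a weak solution, we set
$$w=y-z,\qquad\zeta=\db z,\qquad b=\db w=a-\zeta,\qquad m(t)=1+\|\nabla y(t)\|_4^2 .$$
Note that $m\in L^2(0,T)$.

\begin{lemma}\label{lem-tr}
Every weak solution belongs to $C([0,T];V)$ and satisfies
\begin{equation}\label{E}
\partial_tb+y\cdot\nabla b=H:=-\Pi f+\B^*q+\mathcal R,\qquad\mathcal R=J\Pi f-K\pi_Na-y\cdot\nabla\zeta .
\end{equation}
Moreover $\|\mathcal R\|_\infty\le Cm^{3/2}$ and $\partial_t|b|^2+y\cdot\nabla|b|^2=2\re(\bar bH)$.
\end{lemma}

\begin{proof}
Apply $\db J$ to the Leray projection of the equation. By \eqref{alg} and $\alpha_1\Delta J=J-I$,
$$\partial_tb=-\Pi(y\cdot\nabla a)-(I-J)\Pi f-K\pi_Na .$$
Also $(I-\Pi)(y\cdot\nabla a)=\B^*\re\partial(y\cdot\nabla y)=\B^*q$. This gives \eqref{E}. The bound on $\mathcal R$ follows from $W^{2,4/3}\subset L^\infty$.

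We have $b,\nabla y\in L^4_{t,x}$ and $H\in L^{4/3}_{t,x}$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, the spatial mollifications of $b$ solve \eqref{E}, with $H$ mollified, up to an error tending to $0$ in $L^2_{t,x}$. They are thus Cauchy in $C([0,T];L^2)$, and the equation for $|b|^2$ follows in the limit.
\end{proof}

\subsection{Faedo--Galerkin approximation}
Let $y,u\in V$ be smooth, let $g=\db u$, and let $\varpi$ be the vorticity of $u$. Using $\sum_k\partial_kh\,\partial_kh'=2(\partial h\,\db h'+\db h\,\partial h')$ and $\db\varpi=-2i\partial g$, we get the pointwise identity
\begin{equation}\label{null}
\sum_k\re\big[(\partial_ky\cdot\nabla g-ia\,\partial_k\varpi)\,\overline{\partial_kg}\big]=4\re\big(a\,\overline{\partial g}^{\,2}\big).
\end{equation}
Since $|\partial g|\le|\nabla g|/\sqrt2$ and $\|\partial g\|_2=\frac12\|\nabla g\|_2$, its integral is at most $\sqrt2\|a\nabla g\|_2\|\nabla g\|_2$ in absolute value. Taking $u=y$ and recalling that $(y\cdot\nabla y,\Delta y)=0$ on $\TT$, we obtain
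\begin{align}
\N(y,y)&=4\alpha_1\big(\kappa\|a\|_2^2+\gamma\|a\|_4^4\big),\label{N0}\\
\N(y,-\Delta y)&\ge4\alpha_1\big(\kappa\|\nabla a\|_2^2+\gamma\|a\nabla a\|_2^2-\sqrt2\|a\nabla a\|_2\|\nabla a\|_2\big).\label{N1}
\end{align}

\begin{lemma}\label{lem-gal}
If $y_0\in V\cap H^2$, a subsequence of the Galerkin approximations in $\pi_nV$ converges in $C([0,T];V)$ to a weak solution, and
\begin{equation}\label{energy}
\sup_{t\le T}\|y\|_V^2+\int_0^T\|\nabla y\|_4^4\,dt\le C(1+\|y_0\|_V^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_n$ solve \eqref{weak} for $\phi\in\pi_nV$, and put $w_n=y_n-\pi_nz$. We have $|\N(y_n,\phi)|\le C(1+\|\nabla y_n\|_4^3)\|\phi\|_{C^2}$, and $\pi_nz$ is bounded in $C^4$. Testing with $w_n$ and using \eqref{N0} gives \eqref{energy}. Testing with $-\Delta w_n$ and using \eqref{N1} gives
$$\frac d{dt}(w_n,-\Delta w_n)_V\le C\big(1+\|w_n\|_{H^2}^2+\|\nabla y_n\|_4^3\big).$$
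So $w_n$ is bounded in $L^\infty(0,T;H^2)$, and by the equation it is equicontinuous in a negative Sobolev space. Hence it is relatively compact in $C([0,T];V)$. Convergence in this space and \eqref{energy} allow us to pass to the limit in $\N$.
\end{proof}

\subsection{The regularizing effect: proof of Theorem \ref{thm-bmo}}\label{ss-bmo}
Fix $t_*\in(0,T]$, $x_*\in\TT$ and a dyadic number $r_0\le1$. No constant below depends on these three choices. Since $y\in L^4(0,T;C^{1/2})$, there is a curve with $\dot x_0=y(t,x_0)$ and $x_0(t_*)=x_*$. We translate all functions by $x_0(t)$. The transporting field in \eqref{E} then becomes $\tilde y=y-y(t,0)$. All balls are centred at $0$, and $r,\rho,\eps$ denote dyadic numbers $\ge r_0$. Define
$$e_r=[b]_{4,r}^2+|b_r|\,[b]_{2,r},\qquad\Theta(r,\rho)=\max\Big(\frac r\rho,\frac\rho r\Big),\qquad E_r=m+\sum_\rho\Theta(r,\rho)^{-1/4}e_\rho .$$
Then $E_\rho\le\Theta(r,\rho)^{1/4}E_r$ and $1\le E_r\le Cm/r_0$.

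\begin{lemma}\label{lem-env}
Let $\ell$ be $\nabla w$ or $\nabla y$. Then $\min(r,1)(1+|\ell_r|^2)\le Cm$ and
\begin{equation}\label{env}
\|\ell-\ell_r\|_{4,\rho}^2+|b_r|\,\|\ell-\ell_r\|_{2,\rho}\le C\,\Theta(r,\rho)^{1/4}E_r .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. The function $\ell$ is a singular integral of $b$ plus a bounded Lipschitz function. So \eqref{CZ} gives $[\ell]_{4,\rho}\le CE_\rho^{1/2}$, and summing over the dyadic scales between $r$ and $\rho$ bounds the first term of \eqref{env}. In particular $|b_r-b_\rho|\le C\Theta^{1/8}E_r^{1/2}$. It follows that
$$|b_r|\big([b]_{2,\rho}+\min(\rho,1)\big)\le C\Theta^{1/4}E_r .$$
Using \eqref{CZ} and summing over the scales once more bounds the second term.
\end{proof}

Put $S=|b|^2b$, $\delta_hg(x)=g(x+h)-g(x)$, and
$$\mathsf v_h(x)^2=\big(|b(x)|^2+|b(x+h)|^2\big)|\delta_hb(x)|^2 .$$
We have the elementary inequalities
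\begin{equation}\label{mono}
\re(\overline{\delta_hb}\,\delta_hS)\ge\tfrac12\mathsf v_h^2,\qquad|\delta_hS|\le C\big(|b|+|b(\cdot+h)|\big)\mathsf v_h .
\end{equation}
Also, $e_r^2$ is comparable to the mean of $\mathsf v_h(x)^2$ over the pairs $(x,x+h)\in B_r\times B_r$. Indeed $\mathsf v_h^2\ge\frac12|\delta_hb|^4$, and both inequalities follow by writing $b=b_r+(b-b_r)$.

Let $\chi$ be smooth and radial, with $1_{B_1}\le\chi\le1_{B_2}$. Fix $\eps$, and let $\mathcal A_0=B_\eps$ and $\mathcal A_i=B_{2^i\eps}\setminus B_{2^{i-1}\eps}$ for $i\ge1$. For $j\ge0$, $R=2^j\eps$ and $\chi_R=\chi(\cdot/R)$, define
$$\mathcal F_j=\eps^{-4}\iint\chi_{2\eps}(h)\chi_R(x)|\delta_hb(x)|^2dx\,dh,\qquad d_i^2=\eps^{-4}\int\chi_{2\eps}(h)\int_{\mathcal A_i}\mathsf v_h^2\,dx\,dh .$$
The preceding remarks give
\begin{equation}\label{crude}
e_\eps\le Cd_0,\qquad d_i\le C2^iE_{2^i\eps},\qquad[b]_{2,\eps}^2\le C\mathcal F_0,\qquad\mathcal F_j\le C_jE_R .
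\end{equation}

\begin{prop}\label{prop-cacc}
For all $j\ge0$ and $n\ge4$, with $C$ independent of $j,n,\eps$ and $C_j$ independent of $n,\eps$,
$$\frac{d\mathcal F_j}{dt}+\gamma\sum_{i\le j}d_i^2\le CE_R\sum_{i\le j+n}2^{-|i-j|/2}d_i+C2^{-n/2}E_R^2+C_j\big(E_R^{3/2}+E_R^{1/2}m^{3/2}\big).$$
\end{prop}

\begin{proof}
Let $\mathcal K(x,x')=\eps^{-4}\chi_R(x)\chi_{2\eps}(x'-x)$, which is supported in $B_{8R}\times B_{8R}$. Write $\delta g=g(x')-g(x)$. By Lemma \ref{lem-tr},
$$\frac{d\mathcal F_j}{dt}=\iint|\delta b|^2\big(\tilde y(x)\cdot\nabla_x+\tilde y(x')\cdot\nabla_{x'}\big)\mathcal K+2\iint\mathcal K\,\re(\overline{\delta b}\,\delta H).$$

\emph{Step 1: transport.} The kernel $\mathcal K$ is invariant under simultaneous rotations of $x$ and $x'$. We may therefore subtract the rigid rotation $\frac i2\omega_Rx$ from $\tilde y$. By Morrey's inequality and \eqref{env}, what remains is bounded on $B_{8R}$ by $CR(|b_R|+E_R^{1/2})$. The first integral is thus at most $C_j(|b_R|+E_R^{1/2})[b]_{2,8R}^2\le C_jE_R^{3/2}$.

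\emph{Step 2: lower order terms.} Put $\tilde\omega=\omega-\omega_R$. Since $\Pi(ia)=0$ and $\B^*\omega=-2ia$,
\begin{gather*}
H=-\gamma S+\gamma(I-\Pi)S+i\omega_Rb+\mathcal L,\\
\mathcal L=\Pi(i\tilde\omega a)+\B^*\big(|a|^2-\tfrac14\tilde\omega^2\big)-\kappa a-\gamma\Pi(|a|^2a-S)+i\omega_R\zeta+\mathcal R .
\end{gather*}
The term $i\omega_Rb$ does not contribute, because $\re(\overline{\delta b}\,i\,\delta b)=0$. The difference $|a|^2a-S$ is a polynomial of degree two in $b,\bar b$ with bounded Lipschitz coefficients. By Lemma \ref{lem-env}, each of the functions $\tilde\omega a$, $|a|^2$, $\tilde\omega^2$, $a$ and $|a|^2a-S$ has $[\cdot]_{2,\rho}\le C(\rho/R)^{1/4}E_R$ for $\rho\ge R$, and $[\omega_R\zeta]_{2,8R}\le Cm$. So \eqref{CZ} yields $[\mathcal L]_{2,8R}\le C(E_R+m^{3/2})$, and $\mathcal L$ contributes at most $C_jE_R^{1/2}(E_R+m^{3/2})$. By \eqref{mono}, the term $-\gamma S$ contributes at most $-\gamma\sum_{i\le j}d_i^2$.

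\emph{Step 3: the nonlocal stress.} Let $\Sigma=(I-\Pi)S$ and $p=\re\B S$, so that $\partial\Sigma=\db p$. For $|h|\le4\eps$ it remains to estimate
$$\mathcal I_h=\re\int\chi_R\,\overline{\delta_h\Sigma}\,\delta_hb\,dx .$$
Put $Y=\delta_hw-(\nabla w)_{8R}\,h$. Then $\db Y=\delta_hb$, and $\partial Y$ is purely imaginary. Two integrations by parts give
$$\re\int\overline{\delta_h\Sigma}\;\db(\chi_RY)=\re\int\delta_hp\;\partial(\chi_RY)=\re\int\delta_hp\;Y\,\partial\chi_R,$$
and therefore
$$\mathcal I_h=\re\int Y\big(\delta_hp\,\partial\chi_R-\overline{\delta_h\Sigma}\,\db\chi_R\big).$$
Up to constants, $p$ and $\Sigma$ are singular integrals of $S$. By duality, with $S_0=|b_R|^2b_R$,
$$\mathcal I_h=\re\int_{\mathbb R^2}\overline{(S-S_0)}\;\delta_{-h}\Psi ,$$
where $\Psi$ is a sum of singular integrals on $\mathbb R^2$ of the components of $Y\nabla\chi_R$. The integral converges absolutely, since $\delta_{-h}\Psi=O(|x|^{-3})$.

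Write $o_k=[\nabla w]_{k,8R}$ for $k=2,4$. The function $Y\nabla\chi_R$ is supported in $B_{2R}\setminus B_R$, and $\|Y\|_{k,2R}\le C\eps o_k$. We use the $L^k$ bound for $\Psi$ near this annulus and the size of the kernel elsewhere. With $\rho=2^i\eps$, this gives
\begin{gather*}
\Big(|\mathcal A_i|^{-1}\int_{\mathcal A_i}|\Psi|^k\Big)^{1/k}\le C\,\frac\eps\rho\,2^{-|i-j|}o_k\qquad(k=2,4),\\
|\Psi(x)|+|x|\,|\nabla\Psi(x)|\le C\eps Ro_2|x|^{-2}\qquad(|x|\ge4R).
\end{gather*}
Split $\Psi=\psi\Psi+(1-\psi)\Psi$, where $\psi=\chi_{2^{n-1}R}$. In the first part we move the difference back onto $S$. By H\"older's inequality and \eqref{env},
$$\big\|(|b|+|b(\cdot+h)|)\Psi\big\|_{L^2(\mathcal A_i)}\le C\eps2^{-|i-j|}\big(|b_{8\rho}|o_2+[b]_{4,8\rho}\,o_4\big)\le C\eps2^{-|i-j|/2}E_R .$$
By \eqref{mono}, the first part of $\mathcal I_h$ is at most
$$C\eps E_R\sum_{i\le j+n}2^{-|i-j|/2}\|\mathsf v_h\|_{L^2(\mathcal A_i)}.$$
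The function $\delta_{-h}((1-\psi)\Psi)$ vanishes on $B_{2^{n-2}R}$ and is bounded by $C\eps^2Ro_2|x|^{-3}$. Since $|S-S_0|\le C|b_R|^2|b-b_R|+C|b-b_R|^3$, estimate \eqref{env} gives $o_2\|S-S_0\|_{1,2^lR}\le C2^{3l/8}E_R^2$. The second part is thus at most
$$C\eps^2\sum_{l\ge n-2}2^{-l}2^{3l/8}E_R^2\le C\eps^22^{-n/2}E_R^2 .$$
Integration against $\eps^{-4}\chi_{2\eps}(h)\,dh$ and the Cauchy--Schwarz inequality complete the proof.
\end{proof}

The next lemma performs the hole filling.

\begin{lemma}\label{lem-seq}
For all $C_0,\theta>0$ there is $n_0$ with the following property. If $0\le x_i\le C_02^i$ for all $i\ge0$, and
$$\sum_{i\le j}x_i^2\le C_0\sum_{i\le j+n}2^{-|i-j|/2}x_i+C_02^{-n/2}+\frac1{n_0}\qquad(0\le j\le n_0,\ \ 4\le n\le n_0),$$
then $x_0\le\theta$.
\end{lemma}

\begin{proof}
Otherwise a diagonal argument produces a sequence with $x_0\ge\theta$ and $x_i\le C_02^i$ that satisfies the inequality for all $j\ge0$ and $n\ge4$, without its last term. Let $D_j=1+\sum_{i\le j}x_i^2$. Taking $n=4$ gives $D_j\le CD_{j+4}^{1/2}$, hence $D_j\le C^2(D_{j+4k})^{2^{-k}}$ for all $k$. As $D_j\le C'4^j$, letting $k\to\infty$ shows that $D_j\le C^2$. In particular $x_i\to0$. Now let $j\to\infty$ and then $n\to\infty$ in the inequality. We get $\sum x_i^2=0$, a contradiction.
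\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bmo}]
Let $\|g\|_*^2=\int_0^{t_*}(t/t_*)^2g^2\,dt$ and $\mathcal O=\sup_r\|E_r\|_*$, which is finite. Multiply the inequality of Proposition \ref{prop-cacc} by $(t/t_*)^2$ and integrate. By \eqref{crude}, the derivative of the weight contributes at most $C_j\mathcal Ot_*^{-1/2}$. Hence
\begin{equation}\label{main}
\begin{split}
\mathcal F_j(t_*)+\gamma\sum_{i\le j}\|d_i\|_*^2\le{}&C\mathcal O\sum_{i\le j+n}2^{-|i-j|/2}\|d_i\|_*+C2^{-n/2}\mathcal O^2\\
&+C_j\big(\mathcal O^{3/2}+\mathcal O^{1/2}+\mathcal Ot_*^{-1/2}\big).
\end{split}
\end{equation}
Choose $\eps$ such that $\|e_\eps\|_*\ge\frac12\sup_r\|e_r\|_*$. Minkowski's inequality and \eqref{crude} give
$$\mathcal O\le C_1(1+\|d_0\|_*),\qquad\|d_i\|_*\le C2^i\mathcal O .$$
Suppose that $\mathcal O\ge Lt_*^{-1/2}$. If $L$ is large enough, \eqref{main} shows that $x_i=\|d_i\|_*/\mathcal O$ satisfies the hypotheses of Lemma \ref{lem-seq} with $\theta=1/(2C_1)$. Then $\mathcal O\le2C_1$, which is impossible for large $L$. Thus $\mathcal O\le Ct_*^{-1/2}$.

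Finally, \eqref{main} with $\eps=r_0$, $j=0$ and $n=4$ gives $[b(t_*)]_{2,r_0}^2\le C/t_*$. The centre $x_*$ and the radius $r_0$ are arbitrary, so $\|b(t_*)\|_{BMO}\le Ct_*^{-1/2}$. The same bound follows for $\nabla y$.
\end{proof}

\subsection{A commutator estimate}
Let $\Phi=\mathrm{id}+\xi$, with $\xi\in W^{1,4}(\TT)$, be a measure preserving homeomorphism of $\TT$. Put
$$G=\nabla\xi,\qquad\Gamma^2=\int_{\TT}\big(|G|^2+|G|^4\big),\qquad\mathcal C_{\mathcal T}g=(\mathcal Tg)\circ\Phi-\mathcal T(g\circ\Phi).$$

\begin{lemma}\label{lem-com}
For $\mathcal T\in\{\B,\B^*,\Pi\}$ we have $\|\mathcal C_{\mathcal T}g\|_2\le2\|g\|_2$ and $\|\mathcal C_{\mathcal T}g\|_2\le C\,\Gamma\,\|g\|_{BMO}$.
\end{lemma}

\begin{proof}
The first bound is clear. By conjugation and composition, it suffices to prove the second one for $\mathcal T=\B$. We may assume that $\|g\|_{BMO}=1$ and that $g=\db\phi$ with $\phi$ periodic. Let $g_1=g\circ\Phi$ and $g_2=(\B g)\circ\Phi$. The chain rule gives
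$$\db(\phi\circ\Phi)=g_1+g_2\db\xi+g_1\db\bar\xi,\qquad\partial(\phi\circ\Phi)=g_2+g_2\partial\xi+g_1\partial\bar\xi .$$
Applying $\B$ to the first identity and comparing with the second, we find
\begin{equation}\label{ident}
\mathcal C_\B g=[\B,g_2]\,\db\xi+[\B,g_1]\,\db\bar\xi ,
\end{equation}
where $[\B,g_l]h=\B(g_lh)-g_l\B h$.

The functions $g_l$ need not be in $BMO$, but their oscillations are controlled by $G$. Consider balls centred at $x$. By Morrey's inequality, $\Phi(B_r)$ lies in a ball $B'$ of radius $Cr(1+\|G\|_{3,r})$. Since $\Phi$ preserves measure,
$$[g_l]_{6,r}\le C\big(|B'|/|B_r|\big)^{1/6}\le C\big(1+\mathcal M_3G(x)\big).$$
We now follow Str\"omberg's argument \cite{Ja}. For $h=\db\xi$ or $h=\db\bar\xi$ we have $|h|+|\B h|\le C|G|$ and
$$[\B,g_l]h=\B\big((g_l-(g_l)_r)h\big)-(g_l-(g_l)_r)\B h .$$
By \eqref{CZ} with $p=6/5$ and H\"older's inequality,
$$[\mathcal C_\B g]_{1,r}\le C\sum_{l=1,2}\sum_{k\ge0}2^{-k}\|g_l-(g_l)_r\|_{6,2^kr}\|G\|_{3/2,2^kr}\le C\big(1+\mathcal M_3G(x)\big)\mathcal M_{3/2}G(x).$$
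The function $\mathcal C_\B g$ has mean zero. The Fefferman--Stein inequality and the maximal theorem give $\|\mathcal C_\B g\|_2\le C(\|G\|_2+\|G\|_4^2)$.
\end{proof}

\subsection{A stability result}
Let $y,y'$ be weak solutions with the same $z,K,N$; primes refer to $y'$. In this subsection $m=1+\|\nabla y\|_4^2+\|\nabla y'\|_4^2$, and constants may depend on bounds for the left side of \eqref{energy} for both solutions. By Theorem \ref{thm-bmo} and the John--Nirenberg inequality there is $M_0\ge1$ such that, with $M(t)=M_0t^{-1/2}$ and for $t\le\min(T,1)$,
\begin{equation}\label{JN}
\|\nabla y\|_{BMO}+\|\nabla y'\|_{BMO}\le M,\qquad\int_{\TT}\big(e^{|\nabla y|/M}+e^{|\nabla y'|/M}\big)\le C .
\end{equation}
Both fields are then log-Lipschitz, with a norm that is integrable in time. Hence \cite[Chapter 3]{BCD} they have unique flows $X_t,X_t'$ of measure preserving homeomorphisms, which are the uniform limits of the flows of the mollified fields. The flows and their inverses have a modulus of continuity depending only on $M_0$. We set
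$$\Phi=X'_t\circ X_t^{-1}=\mathrm{id}+\xi,\qquad\widehat g=g'\circ\Phi-g,$$
and define $G$ and $\Gamma$ as above. Note that $\widehat y$ and $\xi$ have mean zero, so $\|\xi\|_4\le C\Gamma$.

Let $D_t$ denote the derivative along $X$. Mollifying as in Lemma \ref{lem-tr}, we have $D_t\widehat b=\widehat H$ along almost every trajectory. Moreover
\begin{equation}\label{G}
D_tG=\widehat{\nabla y}+(\nabla y'\circ\Phi)G-G\,\nabla y,\qquad G(0)=0,
\end{equation}
and for small $t$
\begin{equation}\label{Gb}
\|G(t)\|_8\le C,\qquad\Gamma(t)\le Ct .
\end{equation}
To see this, consider first the mollified fields, for which \eqref{G} is classical. It gives $|G|\circ X_t\le e^{\mathsf I}-1$, where $\mathsf I=\int_0^t(|\nabla y|\circ X+|\nabla y'|\circ X')\,ds$. If $\int_0^tM\le1/16$, Jensen's inequality and \eqref{JN} yield $\int e^{8\mathsf I}\le C$. Also $\|\mathsf I\|_2\le Ct$ and $\|\mathsf I\|_8\le Ct^{1/2}$, so that $\Gamma^2\le C\int(\mathsf I^2+\mathsf I^4e^{4\mathsf I})\le Ct^2$. When the mollification is removed, the coefficients of \eqref{G} along trajectories converge in $L^1_{t,x}$. Its solutions then converge in measure and are bounded in $L^8$. Hence \eqref{G} and \eqref{Gb} pass to the limit.

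\begin{prop}\label{prop-stab}
There are $\tau,C>0$ such that
$$\sup_{t\le\tau}\big(\|a'\circ\Phi-a\|_2+\Gamma\big)\le C\|y_0'-y_0\|_V^{1/2}.$$
\end{prop}

\begin{proof}
For $\lambda_0\ge1$ define
$$\lambda=\lambda_0+48\log\frac1t,\qquad\Lambda=\lambda M,\qquad\varrho=\lambda M^{3/2},\qquad Z=\|\widehat b\|_2^2+\varrho^2\Gamma^2 .$$
Then $1\le M\le\Lambda\le\varrho$ and $\Lambda^2M=\varrho^2$, and $\varrho$ is decreasing. By \eqref{Gb}, $Z(0^+)=\|a_0'-a_0\|_2^2$.

\emph{Step 1: differences and commutators.} For the operators of Lemma \ref{lem-com} we have $\widehat{\mathcal Tg}=\mathcal T\widehat g+\mathcal C_{\mathcal T}g'$. Since $\omega=-2i\B a$ and $\zeta$ is Lipschitz,
\begin{equation}\label{s1}
\|\widehat\zeta\|_2+\|\mathcal C_\Pi b'\|_2\le CM\Gamma,\qquad\|\widehat{\nabla y}\|_2+\|\widehat y\|_2\le C\sqrt Z .
\end{equation}
For $\widehat y$ we used $\nabla\widehat y=\widehat{\nabla y}+(\nabla y'\circ\Phi)G$ and $W^{1,1}\subset L^2$.

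By \eqref{JN}, the set $\mathcal U=\{|\nabla y|+|\nabla y'|\circ\Phi>\Lambda\}$ has measure at most $Ce^{-\lambda/2}$. So any fixed polynomial of degree at most three in $\nabla y$ and $\nabla y'\circ\Phi$ has $L^2(\mathcal U)$ norm at most $C\varepsilon$, where $\varepsilon=M^3e^{-\lambda/8}$. Therefore
\begin{equation}\label{s2}
\|\widehat f\|_2\le C\Lambda^2\sqrt Z+C\varepsilon,\qquad\|\widehat q\|_2+\|\widehat{\omega a}\|_2\le C\Lambda\sqrt Z+C\varepsilon .
\end{equation}
In $f'$ and $q'$, replace $\nabla y'$ by its projection onto the ball of radius $\Lambda$. This changes them by $O(\varepsilon)$ in $L^2$. The new functions are $C\Lambda^2$-Lipschitz functions of $\nabla y'$, so their $BMO$ norms are at most $C\Lambda^2M$. The two bounds of Lemma \ref{lem-com} give
\begin{equation}\label{s3}
\|\mathcal C_\Pi f'\|_2+\|\mathcal C_{\B^*}q'\|_2\le C\varrho^2\Gamma+C\varepsilon .
\end{equation}

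\emph{Step 2: the remainder.} The pointwise bound $|\psi(x)-\psi(x')|\le C|x-x'|(\mathcal M_1\nabla\psi(x)+\mathcal M_1\nabla\psi(x'))$ implies $\|\psi\circ\Phi-\psi\|_2\le C\Gamma\|\psi\|_{H^2}$. Let $\mathcal T$ be $J\Pi$ or $\pi_N$. It is self-adjoint and maps $L^2$ to $H^2$ and $L^1$ to $L^2$. We have
$$\widehat{\mathcal Tg}=\big((\mathcal Tg')\circ\Phi-\mathcal Tg'\big)+\mathcal T(g'-g'\circ\Phi)+\mathcal T\widehat g .$$
The first term and, by duality, the second one are $O(\Gamma\|g'\|_2)$ in $L^2$. The third one is $O(\|\widehat g\|_1)$. Now $\|f'\|_2\le CM^3$ and $\|\widehat f\|_1\le Cm\sqrt Z$. Also $\|\widehat{y\cdot\nabla\zeta}\|_2\le C\|\widehat y\|_2+C\|y\|_4\|\xi\|_4$. Hence
\begin{equation}\label{s4}
\|\widehat{\mathcal R}\|_2\le Cm\sqrt Z+C\varrho^2\Gamma .
\end{equation}

\emph{Step 3: the energy inequality.} Since $\Pi b=b$ and $\Pi b'=b'$, we have $\Pi\widehat b=\widehat a-\widehat\zeta-\mathcal C_\Pi b'$. From $D_t\widehat b=\widehat H$ we get
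$$\frac12\frac d{dt}\|\widehat b\|_2^2=-(\widehat f,\widehat a)+(\widehat f,\widehat\zeta+\mathcal C_\Pi b')+\big(\B^*\widehat q+\mathcal C_{\B^*}q'-\mathcal C_\Pi f'+\widehat{\mathcal R},\,\widehat b\big).$$
The map $a\mapsto\kappa a+\gamma|a|^2a$ is monotone, so $-(\widehat f,\widehat a)\le\|\widehat{\omega a}\|_2\|\widehat a\|_2$. Estimates \eqref{s1}--\eqref{s4}, together with $\Lambda^2M\Gamma=\varrho^2\Gamma\le\varrho\sqrt Z$, yield
$$\frac d{dt}\|\widehat b\|_2^2\le C(\varrho+m)Z+C\varepsilon^2 .$$
Next, \eqref{G} and $|G|^3\le|G|^2+|G|^4$ give
\begin{align*}
\frac d{dt}\Gamma^2&\le C\int|\widehat{\nabla y}|\,|G|+C\int\big(|\nabla y|+|\nabla y'|\circ\Phi\big)\big(|G|^2+|G|^4\big)\\
&\le C\big(\sqrt Z\,\Gamma+\Lambda\Gamma^2+Me^{-\lambda/8}\big),
\end{align*}
where the integral over $\mathcal U$ was estimated by \eqref{Gb} and H\"older's inequality. As $\varrho$ decreases and $M^6e^{-\lambda/16}=M_0^6e^{-\lambda_0/16}$, we conclude that
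$$\frac{dZ}{dt}\le C(\varrho+m)Z+Ce^{-\lambda_0/16}.$$
The rate $\varrho$ is linear in $\lambda_0$ and integrable in time: $\int_0^\tau\varrho\le C\tau^{1/4}\lambda_0+C$. For small $\tau$, independent of $\lambda_0$, Gronwall's lemma gives
$$Z(t)\le Ce^{\lambda_0/32}\big(Z(0^+)+e^{-\lambda_0/16}\big),\qquad t\le\tau .$$
If $Z(0^+)=0$, let $\lambda_0\to\infty$. Otherwise take $\lambda_0=\max(1,-16\log Z(0^+))$. In both cases $Z\le CZ(0^+)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-wp}}\label{ss-wp}
If $y_0=y_0'$, Proposition \ref{prop-stab} gives $\Phi=\mathrm{id}$ and $a=a'$ on $[0,\tau]$. We may restart at time $\tau$, with $z(\tau+\cdot)-z(\tau)$ and the same bounds. Uniqueness on $[0,T]$ follows in finitely many steps.

Now let $y_0^n\to y_0$ in $V$, and let $y^n$ be corresponding solutions satisfying \eqref{energy}, with flows $X^n$. By Proposition \ref{prop-stab}, $a^n\circ X^n$ is Cauchy in $C([0,\tau];L^2)$. Since $\|\xi\|_\infty\le C\Gamma^{1/2}$, the flows $X^n$ are uniformly Cauchy. So are their inverses, by equicontinuity. Approximate the limit of $a^n\circ X^n$ in $C([0,\tau];L^2)$ by a continuous function, and compose with the measure preserving maps $(X^n)^{-1}$. This shows that $a^n$ is Cauchy in $C([0,\tau];L^2)$. By iteration, $y^n$ converges in $C([0,T];V)$. The limit is a weak solution starting from $y_0$, and it satisfies \eqref{energy}.

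Applied to $y_0^n\in H^2$, with Lemma \ref{lem-gal}, this proves existence and \eqref{energy} for all $y_0\in V$. Applied to an arbitrary convergent sequence, it then proves continuous dependence.

For $y_0\in H^2$, uniqueness forces the whole Galerkin sequence to converge. So the solution is a Borel function of $z$, and by continuity this holds for all $y_0\in V$. By uniqueness, $y(t)$ depends only on $z|_{[0,t]}$, and the solution map is a cocycle. Adaptedness follows, and so does the Markov property, since $\mathcal W$ has independent stationary increments. The Feller property follows from dominated convergence.\qed

\section{Existence of an invariant measure and ergodicity}\label{S5}

In this section we assume $\mathcal H$ and $\alpha_1^2<8\nu\beta$, that is, $\kappa\gamma>1$. Unless indicated otherwise, constants depend only on $\nu,\alpha_1,\beta,\mathbf L$. The coupling argument needs slightly more than $H^2$ regularity, uniformly in time. Let $\D=(1-\Delta)^{1/2}$ and
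$$\mathcal E_s=(\D^sy,-\Delta\D^sy)_V\simeq\|y\|_{H^{2+s}}^2 .$$

\begin{lemma}\label{lem-s}
There are $c,C>0$ such that, for all smooth $y\in V$ and $0<s\le1/4$,
$$\N(y,-\Delta y)\ge c\,\mathcal E_0,\qquad\N(y,-\Delta\D^{2s}y)\ge c\,\mathcal E_s-Cs(1+\mathcal E_0)\mathcal E_s-C(1+\mathcal E_0^2).$$
\end{lemma}

\begin{proof}
The quadratic form in \eqref{N1} is positive definite, which gives the first inequality. For the second one we claim that
\begin{align}
\|[\D^s,h]g\|_2&\le Cs\|\nabla h\|_2\|\D^sg\|_2,\label{c1}\\
\Big\|[\D^s,y\cdot\nabla]g+s\sum_{i,j}\partial_iy^j\,\partial_i\partial_j\D^{s-2}g\Big\|_2&\le Cs\|\nabla^2y\|_2\|\D^sg\|_2 .\label{c2}
\end{align}
Let $k\ne0$ be the frequency of $h$ or $y$, and $l$ that of $g$. Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest of $\langle k\rangle,\langle l\rangle,\langle k+l\rangle$. View the left sides as bilinear multipliers acting on $(\nabla h,\D^sg)$ and $(\nabla^2y,\D^sg)$. Both symbols are $O(s(\lambda_-\lambda_+)^{-1/2})$. For $|k|\le\langle l\rangle/4$, Taylor's formula bounds them by $Cs/\langle l\rangle$. For the other frequencies, $|k|\simeq\lambda_+$ and $|\langle k+l\rangle^s\langle l\rangle^{-s}-1|\le Cs(\lambda_+/\lambda_-)^{1/2}$. The claim follows by duality from the embedding $H^{1/2}\subset L^4$.

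Put $\tilde a=\D^sa$. The inertial term $(y\cdot\nabla y,\Delta\D^{2s}y)$ is $O(\mathcal E_0^{3/2})$. The rest of $\N(y,-\Delta\D^{2s}y)$ equals $4\alpha_1\sum_k(\D^s\partial_k(y\cdot\nabla a+f),\partial_k\tilde a)$, where
$$\partial_k(y\cdot\nabla a+f)=(y\cdot\nabla-i\omega+\kappa)\partial_ka+(\partial_ky\cdot\nabla a-ia\,\partial_k\omega)+\gamma(2\bar aa\,\partial_ka+aa\,\partial_k\bar a).$$
Move $\D^s$ onto the factors $\nabla a$ and $\nabla\omega$, using \eqref{c2} for the transport term and \eqref{c1} for the others. In the cubic terms, commute with one factor $a$ or $\bar a$ at a time. The sum in \eqref{c2} involves only the symmetric part of $\nabla y$, which is bounded by $C|a|$. The total error is therefore at most
$$Cs(1+\mathcal E_0^{1/2})\|\nabla\tilde a\|_2\big(\|\nabla\tilde a\|_2+\|a\nabla\tilde a\|_2\big)+Cs^2\mathcal E_0\|\nabla\tilde a\|_2^2 .$$
By \eqref{null} with $u=\D^sy$, the main terms are bounded below by the quadratic form of \eqref{N1}, evaluated at $\|\nabla\tilde a\|_2$ and $\|a\nabla\tilde a\|_2$. Young's inequality concludes the proof.
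\end{proof}

\begin{prop}\label{prop-inv}
We have $\sup_t\E\|y(t;y_0)\|_V^2<\infty$ for every $y_0\in V$. Moreover, there are $s,C_*>0$, depending only on $\nu,\alpha_1,\beta,\mathbf L$, and an ergodic invariant measure $\mu$ such that $\int\|u\|_{H^{2+s}}^2\mu(du)\le C_*$.
\end{prop}

\begin{proof}
We apply It\^o's formula to the Galerkin approximations and pass to the limit by Fatou's lemma. By \eqref{N0}, $\E\|y(t;y_0)\|_V^2\le\|y_0\|_V^2+C$ for $y_0\in H^2$, and hence for all $y_0\in V$.

Let $y_0=0$. For small $s$, Lemma \ref{lem-s} gives
$$d\mathcal E_0\le(C-c\,\mathcal E_0)\,dt+d\mathsf M_0,\qquad d\mathcal E_s\le\big(Cs\,\mathcal E_0\mathcal E_s-c\,\mathcal E_s+C(1+\mathcal E_0^2)\big)dt+d\mathsf M_s .$$
The quadratic variations of both local martingales grow at rate at most $C\mathcal E_0$. The first inequality implies $\sup_t\E e^{2\theta\mathcal E_0}\le C$ for a small fixed $\theta>0$. The drift of $\mathcal E_se^{\theta\mathcal E_0}$ is at most
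$$e^{\theta\mathcal E_0}\Big[\mathcal E_s\big(-c+C\theta+(Cs+C\theta^2-c\theta)\mathcal E_0\big)+C(1+\mathcal E_0^2)\Big].$$
Choosing first $\theta$ and then $s$ small, we bound it by $-\frac c2\mathcal E_se^{\theta\mathcal E_0}+Ce^{2\theta\mathcal E_0}$. Thus $\sup_t\E\|y(t;0)\|_{H^{2+s}}^2\le C_*$.

Bounded sets of $V\cap H^{2+s}$ are relatively compact in $V$, and $(P_t)$ is Feller on $V$. The Krylov--Bogoliubov theorem \cite[Section 3.1]{DZ} gives an invariant measure with the same moment bound. At least one of its ergodic components also satisfies this bound.
\end{proof}

\begin{prop}\label{prop-uni}
Assertion \textup{(2)} of Theorem \ref{thm-erg} holds.
\end{prop}

\begin{proof}
By Birkhoff's theorem there is $y_*\in V$ such that, almost surely, $y=y(\cdot;y_*)$ satisfies \eqref{LLN} and
\begin{equation}\label{birk}
\limsup_{t\to\infty}\frac1t\int_0^t\|y\|_{H^{2+s}}^2\le C_* .
\end{equation}

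\emph{Step 1: synchronization.} Let $y_0\in V$ and $K=N^{2s}$. By Theorem \ref{thm-wp}, there is an adapted weak solution $y'$ starting from $y_0$, with damping $K$ and with $z$ replaced by $z+K\int_0^t\pi_Ny$. Put $u=y'-y$ and $g=a'-a$. We test the difference of the equations with a mollification of $u$. The term containing $y'\cdot\nabla g$ vanishes in the limit, as in Lemma \ref{lem-tr}. We get
$$\frac12\frac d{dt}\|u\|_V^2+K\|\pi_Nu\|_V^2+4\alpha_1(f'-f,g)=-(u\cdot\nabla y,u)-4\alpha_1(u\cdot\nabla a,g).$$
Let $a_\circ=(a+a')/2$. We have $\omega'a'-\omega a=\frac12(\omega+\omega')g+(\omega'-\omega)a_\circ$ and $\|\omega'-\omega\|_2=2\|g\|_2$. Together with the first inequality of \eqref{mono}, applied to $a$ and $a'$, this gives
$$(f'-f,g)\ge\kappa\|g\|_2^2+\gamma\|a_\circ g\|_2^2-2\|a_\circ g\|_2\|g\|_2\ge(\kappa-\gamma^{-1})\|g\|_2^2 .$$
By the Sobolev embeddings, the right side of the energy identity is at most
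$$C\|y\|_{H^{2+s}}\|u\|_{H^{1-s}}\|u\|_V\le C\|y\|_{H^{2+s}}\big(N^{-s}\|u\|_V+\|\pi_Nu\|_V\big)\|u\|_V .$$
Young's inequality yields
$$\frac d{dt}\|u\|_V^2\le\big(-c_1+C_1N^{-2s}\|y\|_{H^{2+s}}^2\big)\|u\|_V^2 .$$
Fix $N$ such that $C_1C_*N^{-2s}\le c_1/2$. By \eqref{birk}, there is an almost surely finite random variable $\Xi$, independent of the choice of $y_0$, such that
\begin{equation}\label{sync}
\|u(t)\|_V\le\Xi\,\|y_0-y_*\|_V\,e^{-c_1t/8}.
\end{equation}
In particular, $y'$ satisfies \eqref{LLN} almost surely.

\emph{Step 2: change of measure.} The process $y'$ solves \eqref{I} with $W_k$ replaced by $W_k+\int_0^t\vartheta_k$, where $\vartheta_k=-K\sigma_k^{-1}(u,\mathbf e_k)_V$ for $|k|\le N$ and $\vartheta_k=0$ otherwise. Let $r>0$. By \eqref{sync}, there is $L$, depending on $r$ and on the $\sigma_k$, such that for $\|y_0\|_V\le r$ the event $\Omega_L=\{\int_0^\infty|\vartheta|^2<L\}$ has probability at least $1/2$.

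Stop $\vartheta$ when $\int_0^t|\vartheta|^2$ reaches $L$. Let $\mathsf Z$ be the corresponding Girsanov density, and $\mathbb Q=\mathsf Z\,\PP$. Under $\mathbb Q$, the shifted noise has the law of $\mathcal W$. On $\Omega_L$, by uniqueness, $y'$ is the solution of \eqref{I} driven by this noise. Denote by $\mathfrak p(y_0)$ the probability that $y(\cdot;y_0)$ satisfies \eqref{LLN}. By the Cauchy--Schwarz inequality,
$$\mathfrak p(y_0)\ge\mathbb Q(\Omega_L)\ge\frac{\PP(\Omega_L)^2}{\E\,\mathsf Z^{-1}}\ge\tfrac14e^{-L}\qquad\text{for }\|y_0\|_V\le r .$$

\emph{Step 3: conclusion.} The event \eqref{LLN} is invariant under time shifts. By the Markov property and L\'evy's zero--one law, $\mathfrak p(y(n;y_0))$ converges almost surely to its indicator function. By Proposition \ref{prop-inv} and Fatou's lemma, $\liminf_n\|y(n;y_0)\|_V<\infty$ almost surely. Step 2 then shows that the limit is positive, so it equals $1$. Thus \eqref{LLN} holds almost surely for every $y_0\in V$.

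If $\mu'$ is any invariant probability measure, taking expectations in \eqref{LLN} and integrating with respect to $\mu'(dy_0)$ gives $\int\varphi\,d\mu'=\int\varphi\,d\mu$ for all $\varphi\in C_b(V)$. Hence $\mu'=\mu$.
\end{proof}

\end{document}
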